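\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\polylog}{\operatorname{polylog}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Linear Optical Quantum Computing in a Single Spatial Mode with a Single Switch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that time-bin quantum computing in a single spatial mode needs only one active element, and that no photon has to cross it more than once. A periodic train of single photons passes through a static birefringent filter, a two-state switch and a second static filter. The switch merely decides whether each pulse goes to a click detector before or after the second filter. We prove that this line is universal and fault tolerant, with polylogarithmic overhead, whenever its end-to-end efficiency exceeds $1/2$. The number of optical elements is independent of the computation, and only one delay grows with its width. Earlier single-photon schemes use many switches or many passes. The constant factors in our construction are very large, so the result is one of principle.
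\end{abstract}
\maketitle

\emph{Introduction-} Knill, Laflamme and Milburn (KLM) showed that single photons, linear optics and photodetection suffice for quantum computing, provided that the optics can respond to earlier measurements~\cite{KLM}. The response is supplied by fast switches, which are a major source of loss and hardware cost~\cite{Switch}. Two basic measures of an architecture are therefore how many switches it contains and how often each photon crosses one.

Time-bin encoding allows components to be reused. Humphreys \emph{et al.}\ placed all qubits in one spatial mode and built a universal gate set from five operations on time bins~\cite{Humphreys}. Their heralded controlled-phase (CPhase) gate takes four sets of fast elements or four passes through one set, so either the hardware or the number of passes grows with the circuit. Building on the loop of Motes \emph{et al.}~\cite{Motes}, Rohde fixed the hardware at three switches, which photons cross polynomially many times~\cite{Rohde}. Fusion-based architectures make the opposite trade. Each photon meets a bounded number of switches, but there are many waveguides and multiplexers~\cite{FBQC,Interleaving,Switch}. Other schemes reduce switching by starting from different resources: entangled triples~\cite{Gimeno}, grid states or squeezed light with homodyne detection~\cite{Tzitrin,Renault}, or a controlled atom~\cite{Wan,Bartlett}.

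The closest earlier work is that of Rudolph~\cite{Rudolph}, who showed that switches need only block light and never have to route it. Failed attempts at state preparation are blocked, and passive interferometers erase the position of the successful ones. That work alternates large multi-waveguide interferometers with layers of switches and detectors, and its number of modes grows with the computation. We adopt its principle of blocking followed by erasure, and its temporal eraser.

Here we reduce both measures to one. The only time-dependent operation that we keep from Ref.~\cite{Humphreys} is read out, applied at a single point of the beam. The main new step is to herald arbitrary entangled states from an unmodulated pulse train with a time-invariant filter, so that every herald arrives before the photons it announces. The same switch can then multiplex, choose measurement bases and select logical gates. We know of no earlier single-photon scheme with one switch crossed once.

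The restriction costs nothing in loss tolerance. Any overall efficiency above $1/2$ suffices, including the loss in the switch. For comparison, the scheme of Varnava, Browne and Rudolph, with unrestricted lossless switching, needs source and detector efficiencies whose product exceeds $2/3$~\cite{Varnava}.\\

\emph{Scheme-} The modes are the time bins and two polarizations of one beam. The source emits a horizontally polarized photon in every $P$th bin. Period $x$ consists of the bins $(x-1)P+1,\dots,xP$, and pulse $x$ is the last of these. The whole machine is
\begin{equation}
\begin{array}{ccc}
\text{source}\to A\to&\text{switch}&\to B\to D_2\\
&\downarrow&\\
&D_1&
\end{array}
\label{eq:line}
\end{equation}
The filters $A$ and $B$ consist of fixed wave plates, polarizers and birefringent crystals. In each period the switch either \emph{passes} the light to $B$ or \emph{diverts} it to $D_1$. The detectors resolve time bins, and $D_2$ also resolves polarization, but neither resolves photon number. A classical controller with fixed latency sets the switch from earlier clicks.

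Loss in the source, optics, switch and detectors is taken to be independent of time bin and polarization. We write $\eta$ for the smaller of the two end-to-end efficiencies, to $D_1$ and to $D_2$. The polarizers in $A$ also remove a little light by design, which we treat separately and exactly. Uniform loss commutes with linear optics, so we may place all of it at the detectors. Feed-forward does not affect this, because any complete click record has the probability that it would have with the switch settings it dictates fixed in advance.

\begin{theorem}
For every $\eta_0>1/2$ there is a line of the form~\eqref{eq:line}, with a number of elements that depends only on $\eta_0$, for which the following hold whenever $\eta\ge\eta_0$.

(i) The line samples the output of any nearest-neighbor Clifford+$T$ circuit of depth $d$ on a row of $k$ qubits, to total variation distance $\delta$, using $kd\polylog(kd/\delta)$ pulses.

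(ii) One crystal has a delay of $k\polylog(kd/\delta)$ bins. Nothing else in the source or the filters depends on the circuit.

(iii) Statement (i) remains true if dark counts, wrong switch settings and distinguishable photons occur independently, with probability below a constant $p_0(\eta_0)>0$ per bin, period and photon respectively.
\end{theorem}

Any circuit can be made nearest-neighbor at polynomial cost, so the line is universal. It relies on three basic operations: subtraction by $A$, selection by the switch, and erasure by $B$. We state their properties as lemmas, which are proved in the Supplementary Information.

A photonic qubit is one photon shared between two pulses, its rails. Both rails start out filled, and photons are then subtracted coherently to leave an entangled state. This idea is known as sculpting~\cite{Karczewski,Chin}, and general heralded state preparation was studied in Refs.~\cite{Fiurasek,Aralov}. Filter $A$ transmits almost all of each pulse and sends small amplitudes ahead into otherwise empty herald bins. Herald $r$ of period $x$ has the annihilation operator
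\begin{equation}
h_{x,r}\propto\sum_j C_{rj}\,a_{x+s_j},
\label{eq:herald}
\end{equation}
where $a_x$ is the source mode of pulse $x$, the offsets $s_j>0$ are distinct, and $C$ is a fixed matrix. A click in this bin subtracts a photon from pulses that have not yet reached the switch. We call the pulses $x+s_j$, together with the heralds of period $x$, an \emph{attempt}. Since $A$ is time invariant, further attempts cost no hardware.

\begin{lemma}
Fix $\epsilon>0$ and six $m$-qubit states, each preparable with $g$ CPhase gates and single-qubit gates. There are a filter $A$ and a constant $p_h>0$ such that an attempt on $2m$ rails and $2g$ ancilla pulses heralds any chosen one of the states, $\Psi$, with probability at least $p_h$. The rails are then in a state $(1-\epsilon)\ket{\Psi}\!\bra{\Psi}+\epsilon\sigma$, with $\sigma$ some density operator. Attempts on disjoint sets of pulses are independent. The values of $p_h$ and $P$ and the number of elements do not depend on the offsets.
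\end{lemma}

We make $N$ attempts, shifted from one another by $0,\dots,N-1$ periods, and select the first that heralds the state we want. The two rails of a qubit lie $N$ periods apart. Everything outside the selected attempt is diverted. The selected qubits have unpredictable positions, so $B$ spreads each pulse evenly over $\Lambda\gg N$ periods and erases this information.

For this purpose time is divided into frames of $F$ periods. Only the first $4N$ periods of a frame are ever passed, and $F$ exceeds $4N+\Lambda$ by the transit and control latency. Measurements in different frames thus do not overlap, and each can depend on all earlier ones.

\begin{lemma}
Let $\Lambda\ge24N$ be a power of two and $\eta>1/2$. Diverting a qubit measures $Z$ with efficiency at least $\eta$. Passing one qubit in a frame measures $X$ with efficiency at least $\eta(1-N/\Lambda)$. In both cases failure is a state-independent erasure. Passing two qubits in a frame gives a measurement some of whose outcomes are projections on known Bell states. For a maximally mixed input these outcomes have total probability at least $1/128$.
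\end{lemma}

The last operation is a fusion~\cite{Browne}. What matters is that its success probability does not fall as $N$ grows. We make it reliable by an encoding of the kind used in all-photonic repeaters and loss-tolerant Bell measurements~\cite{Azuma,Hilaire}. A \emph{port} stores one qubit in $K$ branches as $\ket{z}\mapsto\ket{z}_{\rm br}^{\otimes K}$, with
\begin{equation}
\ket{z}_{\rm br}=\tfrac{1}{\sqrt2}\left(\ket{+}\ket{\bar+}+(-1)^z\ket{-}\ket{\bar-}\right).
\label{eq:branch}
\end{equation}
The first factor is a photonic qubit, the leaf. The second, the arm, is a planar surface-code block of $n$ photonic qubits.

A \emph{link} measures two ports. It first fuses corresponding leaves, using one frame per pair. It then measures the arm photons, one per frame, in $Z$ where the fusion succeeded and in $X$ where it failed.

\begin{lemma}
For every $\eta_0>1/2$ and $\epsilon>0$ there are $K$ and $n$, independent of $N$, with the following property once $\Lambda/N$ is large enough. On the two encoded qubits, a link is a mixture of an ideal Bell measurement, with weight $1-\epsilon$, and some other measurement.
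\end{lemma}

Gates are applied by teleportation~\cite{GC}. Time is divided into cells of $\Gamma$ periods, and cell $c$ selects one resource state with four ports, so that $m=4K(n+1)$. Its two input ports are measured during cell $c$. Its two output ports are measured in a short link to cell $c+1$ and a long link to cell $c+w$. Similar layouts are used with emitters and delay lines~\cite{Wan}.

Before encoding, the resource state consists of two Bell pairs. One joins the long input to the short output, and the other joins the short input to the long output. It comes in six types. In the first five, the outputs are acted on by a CPhase gate, or the short output is acted on by $I$, $H$, $S$ or $T$. In the sixth, type $M$, the first pair is replaced by $\ket0\ket0$. A Bell measurement against $\ket0$ reveals $Z$, so type $M$ measures and resets a qubit.

The first frame of a cell holds its heralds and is always diverted. The next $2g$ frames hold its ancillas. The remaining frames serve its two incoming links. In a link frame, the first $4N$ pulses form four runs of length $N$, holding the two rails of the receiving port and then the two rails of the sending port. Attempt $\ell$ uses the $\ell$th pulse of each of its runs and of each ancilla frame. All attempts therefore occupy disjoint pulses, and the heralds of a cell are known before any of its qubits reach the switch.\\

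\emph{Implementation-} Filter $A$ is a chain of birefringent sections, as in classical filter synthesis~\cite{Harris}. In each section, wave plates prepare $\cos\theta\ket{\rm slow}+e^{i\phi}\sin\theta\ket{\rm fast}$, a crystal separates the two components by $D$ bins, and a polarizer projects on $\cos\theta\ket{\rm slow}+\sin\theta\ket{\rm fast}$. Up to a common delay, the section acts on the pulse train as
\begin{equation}
\frac{1+\gamma E^{D}}{1+|\gamma|},\qquad \gamma=e^{i\phi}\tan^2\theta,
\label{eq:section}
\end{equation}
where $E$ advances the light by one bin. All the $\gamma$ are small, and only one $D$ depends on $w$.

Filter $B$ alternates Hadamard wave plates with crystals that delay one polarization by $1,2,4,\dots,\Lambda/2$ periods. This is the polarization form of Rudolph's eraser~\cite{Rudolph}. The switch can be a $90^\circ$ polarization rotator followed by a polarizing beam splitter, and it needs one control bit per source pulse. Heralded down-conversion, the source considered in Ref.~\cite{Humphreys}, can replace the deterministic source without a second switch (see the Supplementary Information).

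The construction has two serious limitations. First, its constants are very large. The number of attempts $N$ is exponential in the size of the resource state, and $p_0$ is correspondingly small. Second, $\eta$ includes the loss in every crystal. The long delay grows with the width of the computation, so a fixed loss per unit length caps that width. We report no experiment or simulation.\\

\emph{Analysis-} We now derive the theorem from the lemmas. We use the threshold theorem for qubits on a line~\cite{AB,Gottesman}, with local stochastic noise~\cite{AGP}, in the following form. There is a constant $p_c>0$ such that any circuit in (i) can be replaced by a nearest-neighbor circuit over $H$, $S$, $T$, CPhase and $M$, of width $w=k\polylog(kd/\delta)$ and depth $d\polylog(kd/\delta)$. Its classically decoded output is within $\delta$ of the ideal one if every set of $s$ locations is entirely faulty with probability at most $p_c^s$. Faulty locations may act arbitrarily and may share an environment.

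Write $c=t(w+1)+i$ with $1\le i\le w+1$, and call the cells with a common $t$ a sweep. Cell $(t,i)$ receives qubit $i$ by its long link and qubit $i-1$ by its short link. It sends qubit $i$ on to $c+1=(t,i+1)$, and qubit $i-1$ on to $c+w=(t+1,i-1)$. The labels $0$ and $w+1$ denote one dummy qubit, which closes these rules at the ends of a sweep and takes part in no gate. Cell $(t,i)$ can thus apply CPhase to qubits $i-1$ and $i$, or a single-qubit operation to qubit $i$. One sweep applies any layer of the circuit. The first sweep uses type $M$ to initialize the qubits, so its links without a sender are irrelevant.

The controller tracks the Pauli byproducts of teleportation, and these propagate through Clifford gates in the usual way. A $T$ gate that meets a byproduct $X^aZ^b$ acts as $T^{(-1)^a}$, up to a phase. We follow each layer by a second sweep that applies $S^a$, which repairs this because $ST^\dagger=T$. The type of every cell is then determined by results from earlier cells.

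To account for faults, choose $N$ with $(1-p_h)^N\le\epsilon$. By Lemma 1, each cell supplies its ideal resource state with weight $1-2\epsilon$, whatever its type. By Lemma 3, each link between ideal ports is an ideal Bell measurement with weight $1-\epsilon$. We attach to each cell and each link a flag that is raised in the remaining cases. The weights are fixed and the attempts are independent, so the flags can be drawn independently in advance.

A flagged link measures the incoming qubit jointly with half of a Bell pair and is followed by a Pauli correction. It is therefore some channel on that qubit, or, before a type-$M$ cell, some measurement of it. A flagged cell, together with its four links, is likewise some operation on its two qubits. Stray photons and wrong outcomes are confined to these links and belong to the environment of the fault. We declare a circuit location faulty if a flagged operation touches one of its qubits during its two sweeps.

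There is an absolute constant $b$ such that each flag affects at most $b$ locations and each location depends on at most $b$ flags. Among any $s$ locations we can greedily choose at least $s/b^2$ that depend on disjoint sets of flags. Allow each flag a probability of $3\epsilon$, which leaves room for the errors in (iii). All $s$ locations are then faulty with probability at most
\begin{equation}
(3b\epsilon)^{s/b^2},
\end{equation}
and this is at most $p_c^s$ for $\epsilon=p_c^{\,b^2}/3b$.

The constants can now be fixed in order. The values of $\eta_0$ and $\epsilon$ fix $K$ and $n$, and hence the six resource states. Lemma 1 then fixes $P$, $p_h$ and the strengths of the sections. These fix $N$, then $\Lambda$, and finally $F$ and $\Gamma$. None of them depends on the circuit. Each layer takes $2(w+1)\Gamma$ pulses, which proves (i). The only delay that involves $w$ is $w\Gamma P+O(1)$ bins long [Eq.~\eqref{eq:taps}], which proves (ii). The Supplementary Information shows that the errors in (iii) raise each cell flag independently with additional probability at most $\epsilon$. This completes the proof.\\

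\emph{Conclusions-} One beam, two static filters and one switch crossed once suffice for fault-tolerant quantum computing with single photons. Without the switch the line would have no program. Even with optics and a source pattern tailored to each circuit it would be a boson sampler, which is not believed to be universal~\cite{AA}. At $\eta\le1/2$, no-cloning prevents any code from carrying an unknown qubit reliably through the line~\cite{Hilaire}, although this does not by itself exclude computation on classical inputs. It remains open whether the constants can be made practical while keeping a single switch.

\section{Supplementary Information}

\emph{Subtraction matrix-} We prove Lemma 1 in three steps: we choose $C$, build the filter, and bound the error.

Let $\ket{\Psi}=\sum_z\psi_z\ket{z}$ be one of the six states. The KLM CPhase gate uses two ancilla photons. It succeeds when two specified modes each contain one photon and its other ancilla modes are empty~\cite{KLM}. A circuit of $g$ such gates therefore heralds $X^{\otimes m}\ket{\Psi}$, with some amplitude $\kappa\neq0$, from $R=m+2g$ single photons.

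Let $V_{jr}$ be the amplitude for input photon $r$ of this circuit to reach output mode $j$. Keep only the $2m$ rails and the $2g$ modes that are heralded on one photon. In terms of commuting variables $\xi_j$, the coefficient of the product of all $2g$ ancilla variables in $\prod_{r=1}^R\sum_jV_{jr}\xi_j$ is then
\begin{equation}
\kappa\sum_z\psi_z\prod_{i=1}^m\xi_{i,1-z_i},
\label{eq:coefficient}
\end{equation}
where $(i,0)$ and $(i,1)$ are the rails of qubit $i$. The KLM circuit is never built. It only supplies this polynomial identity.

Set $C_{rj}=V_{jr}$ for ancillas and $C_{rj}=\lambda V_{jr}$ for rails, with $\lambda$ small. Substitute annihilation operators for the variables and act on the state with one photon in every mode:
\begin{align}
\ket{\Phi}&=\prod_{r=1}^R\Big(\sum_jC_{rj}a_j\Big)\ket{1,\dots,1}\notag\\
&=\kappa\lambda^m\ket{\Psi}\ket{0}_{\rm anc}+O(\lambda^{m+1}).
\label{eq:sculpt}
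\end{align}
To see the second line, note that monomials with a repeated variable give zero. Those that contain every ancilla give the leading term by Eq.~\eqref{eq:coefficient}, because removing the photon from rail $1-z_i$ leaves it in rail $z_i$. All other monomials contain at least $m+1$ rail operators and leave an ancilla occupied.

Fix $\lambda$ so that the remainder has relative weight at most $\epsilon/2$ for each of the six states. Stack the six matrices into one matrix $C$, with $J=6R$ rows labeled $r=0,\dots,J-1$.\\

\emph{Subtraction filter-} Call pulse $j$ \emph{far} if it belongs to the long output port, and write its offset as $s_j=w\Gamma+s_j'$. Call all other pulses \emph{near}. In the layout of the main text, $s_j'$ and the near offsets do not depend on $w$. For a small parameter $\beta>0$, filter $A$ contains the following sections~\eqref{eq:section}, with one for each nonzero $C_{rj}$ and one long section:
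\begin{equation}
\begin{array}{lll}
\text{near:}&\gamma=\beta^2C_{rj},&D=s_jP+(6J+r),\\
\text{far:}&\gamma=\beta C_{rj},&D=s_j'P+(4J+r),\\
\text{long:}&\gamma=\beta,&D=w\Gamma P+(2J).
\end{array}
\label{eq:taps}
\end{equation}
We call the terms in parentheses remainders, and take $P$ larger than the sum of the remainders of all sections.

Expand the product of the sections. Each subset of sections contributes an advance whose value modulo $P$ is the sum of its remainders. This sum is zero only for the empty subset. It lies in $[6J,7J)$ only for a single near section, or for a single far section together with the long one. Indeed, a far or long section alone gives less than $5J$, and every other nonempty subset gives at least $8J$.

Let $b_x$ be the output mode in bin $xP$, and $h_{x,r}$ the output mode in bin $xP-6J-r$. Apart from vacuum terms, we obtain exactly
\begin{equation}
b_x=\alpha a_x,\qquad h_{x,r}=\nu\sum_jC_{rj}a_{x+s_j},
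\label{eq:transfer}
\end{equation}
with $\alpha=\prod(1+|\gamma|)^{-1}=1-O(\beta)$ and $\nu=\alpha\beta^2$. These amplitudes do not depend on the offsets.

By Eq.~\eqref{eq:transfer}, the pulses and heralds of an attempt draw only on its own source modes. The input is a product state, so the normally ordered moments of disjoint attempts factorize, and their joint state is a product. Light in all other bins is ignored. It cannot mix with the qubits in $B$, whose delays are multiples of $P$.\\

\emph{Heralded states-} Consider one attempt and the $R$ heralds of the chosen type. Its reduced state depends only on Eq.~\eqref{eq:transfer}, and can be computed from the isometry
\begin{equation}
a_j^\dagger\mapsto\alpha b_j^\dagger+\nu\sum_rC_{rj}h_r^\dagger+e_j^\dagger .
\end{equation}
Here $e_j^\dagger$ creates a photon in discarded modes, with squared norm at most $1-\alpha^2=O(\beta)$. Success means a click in each of the $R$ heralds. No inference is drawn from the absence of a click.

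The output component with one photon in each herald and none in the discarded modes is $\nu^R\alpha^m\ket{\Phi}$. Any other term that can fire all the heralds contains at least $R$ herald operators and at least one further herald or discarded-mode operator. The number of terms is fixed, so together they have norm $O(\nu^R\sqrt\beta)$. They have more than $R$ photons outside the modes $b_j$, and so add incoherently to the first component.

The first component gives success with probability at least
\begin{equation}
\eta_0^R\,\nu^{2R}\alpha^{2m}\,\|\Phi\|^2,
\end{equation}
while the others contribute $O(\nu^{2R}\beta)$. Choose $\beta$ so that their relative weight is at most $\epsilon/2$ for all six types, and let $p_h$ be the smallest of the six bounds above. Tracing out the ancillas separates the two parts of Eq.~\eqref{eq:sculpt}, so the heralded state contains $\ket{\Psi}\!\bra{\Psi}$ with weight at least $1-\epsilon$. This proves Lemma 1.\\

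\emph{Erasure-} A diverted photon reveals its rail by its arrival time, which is the $Z$ measurement of Lemma 2.

For passed photons, let $\zeta$ denote a delay of one period. After the first wave plate of $B$ and $i$ further stages, the amplitudes in the two polarizations are $2^{-(i+1)/2}f_i^\pm(\zeta)$, where
\begin{equation}
f_0^\pm=1,\qquad f_{i+1}^\pm=f_i^+\pm\zeta^{2^i}f_i^- .
\end{equation}
This is Golay's recursion~\cite{Golay}. By induction, $f_i^\pm$ has degree $2^i-1$ and all its coefficients are $\pm1$. A pulse therefore reaches $2\Lambda$ output modes, with known amplitudes $\pm(2\Lambda)^{-1/2}$.

The two rails of a qubit share $2(\Lambda-N)$ output modes. Before loss, a click in a shared mode $o$ applies the bra $\pm\Lambda^{-1/2}\bra{u(o)}$, where $u(o)\in\{+,-\}$ labels an $X$ eigenstate. The outputs of the two rails are orthogonal, so each label occurs $\Lambda-N$ times. The shared modes thus give the measurement operators $(1-N/\Lambda)\ket{\pm}\!\bra{\pm}$. We count all other events as erasure, and the corresponding operator is a multiple of the identity. This is the $X$ measurement.

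For two qubits, all four rails lie within $4N$ periods and share at least $2\Lambda-8N$ output modes. Each shared mode carries a pair of labels $(u,v)$, one for each qubit. Clicks in two modes with labels $(u,v)$ and $(-u,-v)$ apply the bra
\begin{equation}
\Lambda^{-1}\big(\pm\bra{u,-v}\pm\bra{-u,v}\big),
\end{equation}
whose two terms are the two assignments of photons to clicks. This is $\sqrt2/\Lambda$ times a known joint eigenstate of $X\otimes X$ and $Z\otimes Z$. For a maximally mixed input, each such pair of modes fires with probability at least $\eta^2/2\Lambda^2$.

It remains to count these pairs. Let $n_{uv}$ be the number of shared modes with labels $(u,v)$. Each row sum and column sum of this $2\times2$ table is at most $\Lambda$, and hence at least $\Lambda-8N$. Each of $n_{++}-n_{--}$ and $n_{+-}-n_{-+}$ is a row sum minus a column sum, so its modulus is at most $8N$. One of the two diagonals sums to at least $\Lambda-4N$. Both of its entries are then at least $(\Lambda-12N)/2\ge\Lambda/4$. There are thus at least $\Lambda^2/16$ suitable pairs, with total probability at least $\eta^2/32>1/128$. This proves Lemma 2.\\

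\emph{Links-} Write $X_j,Z_j$ for the Pauli operators of leaf $j$, and $\bar X_j,\bar Z_j$ for the logical operators of arm $j$. Primes denote the second port. Besides the surface-code checks, a port is stabilized by $X_j\bar X_j$ and by $Z_j\bar Z_jZ_K\bar Z_K$. Its logical $Z$ is $Z_j\bar Z_j$ for any $j$. Its logical $X$ is a product over all branches of either $X_j$ or $\bar X_j$.

Every nontrivial Pauli operator on the first $K-1$ leaves anticommutes with a stabilizer. If it has $Z$ or $Y$ on leaf $j$, take $X_j\bar X_j$. Otherwise it has $X$ on some leaf $j$, and we take $Z_j\bar Z_jZ_K\bar Z_K$. These leaves of the two ports are therefore jointly maximally mixed for every encoded input. By Lemma 2, the probability that no fusion succeeds is at most $(127/128)^{K-1}$. Choose $K$ to make this at most $\epsilon/2$.

Take $\Lambda/N$ large enough that $\eta_0(1-N/\Lambda)\ge\eta'$, where $\eta'=(\eta_0+1/2)/2>1/2$. Each arm photon is then measured independently with probability at least $\eta'$. In the planar surface code, $\bar Z$ or $\bar X$ can be read from the measured qubits whenever they contain a crossing path of the lattice or of its dual, respectively~\cite{Stace}. Bond percolation on the square lattice has threshold $1/2$~\cite{Kesten}, so the crossing probability tends to one as the code grows. Choose $n$ so that each of the $2K$ arms is unreadable with probability at most $\epsilon/4K$.

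For every input, then, with probability at least $1-\epsilon$ all arms are readable and some fusion $j_0$ succeeds. Such a record determines the values of
\begin{equation}
Z_{j_0}Z_{j_0}'\bar Z_{j_0}\bar Z_{j_0}'\quad\text{and}\quad
\prod_{j\,\text{succeeded}}X_jX_j'\prod_{j\,\text{failed}}\bar X_j\bar X_j' .
\end{equation}
Its measurement operator is supported on a joint eigenspace of these two operators, whatever happened to the leaves of the failed branches. They represent the logical $ZZ'$ and $XX'$ and commute with the code projector. On the code space, the measurement operator is therefore a multiple of the projector on the decoded Bell state.

These multiples sum to at least $1-\epsilon$ for each Bell state, since the bound above holds for every input. Subtracting $1-\epsilon$ times the ideal Bell measurement thus leaves positive operators that sum to $\epsilon$ times the identity. Records that cannot be decoded are assigned an arbitrary outcome. This proves Lemma 3.\\

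\emph{Other imperfections-} We also raise the flag of a cell if a dark count or wrong setting occurs during it, or if a photon of one of its attempts is distinguishable. These events are independent between cells. Their effects are confined to the resource state of that cell and to its four links, all of which the flag already covers.

In particular, a wrongly passed pulse that lies outside the selected attempts is independent of them, by the factorization used above. It can spill no further than the herald frame of the next cell, where $D_2$ is ignored. A cell involves $\Gamma$ settings, at most $\Gamma$ photons and at most $3\Gamma P$ detector bins. Taking $p_0=\epsilon/(5\Gamma P)$ therefore proves part (iii) of the theorem.

Finally, suppose that the photons come from single-mode down-conversion with a small pair probability $\mu$ per pulse. We accept an attempt only if all of its $2m+2g$ idlers are detected, which happens before its heralds arrive. Given an idler click, the signal pulse contains $q\ge2$ photons with probability $O(q\mu^{q-1})$. An attempt with $Q$ photons in total fires its heralds with probability $O(\nu^{2R}Q^R)$. Multiple pairs therefore have relative weight $O(\mu)$ in the heralded state. Lemma 1 then holds for small enough constant $\mu$, with a smaller $p_h$, and the theorem follows with the signal collection efficiency included in $\eta$.

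\end{document}
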